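\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\title{Inequalities of Noether type for Gorenstein minimal $n$-folds\\ with small canonical base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Gorenstein minimal variety of general type of odd dimension $n\ge 3^6$, with $K_X^n\ge 6$. Suppose that the base locus of $|K_X|$ has dimension at most $\log_3n-6$. We prove the inequality
\[
K_X^n\ge \frac{n+1}{n}\chi(\omega_X)-(n-1),
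\]
which is attained by infinitely many families whose base locus is a curve. When $|K_X|$ is base point free, we prove an optimal inequality of slope $2$ in every dimension. Both results come from bounds for the intermediate Hodge numbers $h^{k,0}(X)$ in terms of $K_X^n$ which improve as $n$ grows.
\end{abstract}

\section{Introduction}
All varieties in this paper are projective and defined over $\mathbb{C}$.

For a minimal surface of general type, Noether's inequality $K^2\ge 2p_g-4$ immediately gives $K^2\ge 2\chi-6$. For an $n$-fold $X$ one has
\begin{equation}\label{eq:chi}
\chi(\omega_X)=p_g(X)-h^{n-1,0}(X)+h^{n-2,0}(X)-\cdots+(-1)^n.
\end{equation}
So for $n\ge3$ a bound for $p_g$ no longer bounds $\chi$. The following results concern $p_g$.
\begin{enumerate}[$\cdot$]
\item In 1992, Kobayashi \cite{Kob} proved $K_X^n\ge 2(p_g(X)-n)$ for minimal $n$-folds with generically finite canonical map. He also found $3$-folds with $K_X^3=\frac43p_g(X)-\frac{10}3$.
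\item Between 2004 and 2015, M.~Chen \cite{Ch}, Catanese, M.~Chen and Zhang \cite{CCZ}, and J.~A.~Chen and M.~Chen \cite{CC} established $K_X^3\ge\frac43p_g(X)-\frac{10}3$, finally for all Gorenstein minimal $3$-folds of general type.
\item In 2017, J.~A.~Chen and Lai \cite{CL} constructed $n$-folds of volume $\frac{n+1}{n}p_g-\frac{n^2+1}{n}$, and asked how the best slope behaves as $n\to\infty$.
\end{enumerate}

We call a normal variety $X$ \emph{Gorenstein minimal} if it has canonical singularities and $K_X$ is Cartier and nef. M.~Chen \cite[3.9]{Ch} conjectured a Noether inequality for $\chi$ on such $3$-folds. Its optimal form in arbitrary dimension is the following problem.

\begin{prob}\label{prob}
Find the best inequality $K_X^n\ge a_n\chi(\omega_X)-b_n$ for Gorenstein minimal $n$-folds of general type.
\end{prob}

The difficulty lies in the middle terms of \eqref{eq:chi}. The closest earlier results are these.
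\begin{enumerate}[$\cdot$]
\item For $n=3$, Hu \cite{Hu} proved the optimal inequality $K_X^3\ge\frac43\chi(\omega_X)-2$, improving on M.~Chen and Hacon \cite{CH}. Here the only harmful term is $h^{1,0}$, which is controlled by the Albanese map.
\item For all $n$-folds of general type, M.~Chen and Z.~Jiang \cite{CJ} proved inequalities $\mathrm{vol}(X)\ge a_{n,k}h^{k,0}(X)-b_{n,k}$. For $k$ near $n/2$, their constants $a_{n,k}$ decay at least exponentially in $n^2$.
\end{enumerate}

Let $X_{\rm can}$ be the canonical model of $X$, and put $b(X)=\max\{0,\dim \mathrm{Bs}|K_{X_{\rm can}}|\}$. Our main result treats Problem~\ref{prob} when $b(X)$ is small compared with $n$.

\begin{thm}\label{thm:main}
Let $X$ be a Gorenstein minimal $n$-fold of general type with $K_X^n\ge6$ and $n\ge 3^{b(X)+6}$. Then
\begin{equation}\label{eq:main}
K_X^n\ge\frac{n+1}{n}\bigl(\chi(\omega_X)-(-1)^n\bigr)-\frac{n^2+1}{n}.
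\end{equation}
For odd $n$ this reads $K_X^n\ge\frac{n+1}{n}\chi(\omega_X)-(n-1)$.
\end{thm}

The key step is the following bound, whose constant tends to $0$ with $1/n$.

\begin{thm}\label{thm:forms}
Let $X$ be a Gorenstein minimal $n$-fold of general type, and let $b\ge b(X)$ be an integer with $n\ge3^{b+4}$. Then
\[
\sum_{k=1}^{n-2}h^{k,0}(X)\le\frac{36\cdot3^{b}}{n}\,K_X^n.
\]
If the right hand side is less than $1$, then $h^{k,0}(X)=0$ for all $0<k<n$.
\end{thm}

Without base points we need no restriction on the dimension.

\begin{thm}\label{thm:free}
Let $X$ be a Gorenstein minimal $n$-fold of general type, $n\ge2$, with $|K_X|$ base point free. Then
\begin{align}
K_X^n&\ge2(p_g(X)-n)+\sum_{k=1}^{n-1}\frac1{k+1}\binom nk h^{k,0}(X),\label{eq:free1}\\
K_X^n&\ge2\bigl(\chi(\omega_X)-(-1)^n-n\bigr).\label{eq:free2}
\end{align}
\end{thm}

\begin{rem}
For every odd $n\ge3$ there are smooth $n$-folds of arbitrarily large volume with $b(X)=1$ for which \eqref{eq:main} is an equality (Example~\ref{ex:main}). Inequality \eqref{eq:free2} is optimal for every $n$ (Example~\ref{ex:free}). For $n=2$, \eqref{eq:free1} is Jongmans' inequality $K^2\ge2p_g+q-4$ (cf.~\cite{De}).

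These results do not settle Problem~\ref{prob} in full, because we cannot remove the hypothesis on the base locus. In particular, although \eqref{eq:main} becomes Hu's inequality on setting $n=3$, Theorem~\ref{thm:main} does not contain his theorem. We do not claim that \eqref{eq:main} is optimal for even $n$.
\end{rem}

\begin{rem}
The idea that intermediate cohomology raises the degree by binomial coefficients goes back to Goto's bound for the multiplicity of a Buchsbaum ring \cite{Go}. The surface argument in Lemma~\ref{lem:scroll} is the classical one for surfaces of small degree (cf.~\cite{Re}). Proposition~\ref{prop:height} extends the adjunction along a section used in \cite{Ch,CC,Hu}.
\end{rem}

\section{Notation and set-up}

The invariants in our theorems are unchanged on passing to the canonical model. So from now on $X$ has Gorenstein canonical singularities and $L=K_X$ is ample. Write
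\[
V=L^n,\qquad p=p_g(X),\qquad h_k=h^{k,0}(X),
\]
where Hodge numbers are computed on a resolution. Canonical singularities are rational, hence Cohen--Macaulay. Serre duality and Kawamata--Viehweg vanishing give $h^k(\O_X)=h_k$, $h^k(L)=h_{n-k}$ and
\begin{equation}\label{eq:van}
H^t(X,jL)=0\quad\text{if } t>0 \text{ and } j\ge2,\quad\text{or if } t<n \text{ and } j\le-1.
\end{equation}

We use the following known results.
\begin{enumerate}[\upshape(A)]
\item (Fujita \cite{Fu}.) If $A$ is an ample line bundle on an integral variety of dimension $d$, then $h^0(A)\le A^d+d$.
\item (Kobayashi \cite{Kob}.) If the canonical map of $X$ is generically finite, then $V\ge2(p-n)$.
\item (H\"oring \cite{Ho}.) If $A$ is a nef and big Cartier divisor on a normal variety $Z$ of dimension $k+1$, then $(K_Z+kA)\cdot A^k\ge-2$.
\item (Koll\'ar \cite{Ko}.) Let $f\colon Y\to B$ be a fibration with connected fibres from an $n$-fold with rational singularities to a smooth curve. Then every $R^if_*\omega_Y$ is torsion free, and $R^{n-1}f_*\omega_Y=\omega_B$.
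\item (Eisenbud and Schreyer \cite[Theorem 0.5]{ES}.) The cohomology table $\bigl(h^k(\G(j))\bigr)_{k,j}$ of a vector bundle $\G$ on $\P^n$ is a positive rational combination of tables $\gamma_z$, indexed by sequences of integers $z_1>\dots>z_n$. Here, with $z_0=+\infty$ and $z_{n+1}=-\infty$,
\[
\gamma_z^k(j)=\frac1{n!}\prod_{i=1}^n|j-z_i|\quad\text{if } z_k>j>z_{k+1},\qquad \gamma^k_z(j)=0\quad\text{otherwise}.
\]
With this normalization the coefficients add up to the rank of $\G$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:forms}}

Put $d=b+1$ and $N=n-d$. Since $n\ge3^{d+3}\ge81d$, we have $N\ge\frac{80}{81}n$ and $N\ge80d$.

Let $U\subset H^0(X,L)$ be spanned by $N$ general sections, and let $Z$ be their zero scheme. Every component of $Z$ has dimension at least $d>b$, so none lies in $\mathrm{Bs}|L|$. By Bertini's theorem, $Z$ is generically reduced of pure dimension $d$. As $X$ is Cohen--Macaulay, the sections form a regular sequence, and $Z$ is Cohen--Macaulay and hence reduced. The $L$-degrees of its components are positive integers with sum $V$. Applying (A) to each component gives
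\begin{equation}\label{eq:Z}
h^0(Z,jL)\le(j^d+d)V\qquad(j\ge1).
\end{equation}

The next lemma shows that each holomorphic form on $X$ produces many sections on $Z$.

\begin{lem}\label{lem:koszul}
For $1\le k\le N$ we have
\begin{align}
\binom Nkh_k-\binom N{k-1}h_{n-k}&\le h^0(Z,kL),\label{eq:k1}\\
\binom Nkh_{n-k}-\binom N{k+1}h_k&\le h^0(Z,(k+1)L).\label{eq:k2}
\end{align}
\end{lem}
\begin{proof}
The Koszul resolution of $\O_Z(jL)$ gives a spectral sequence
\[
E_1^{-i,t}=\textstyle\bigwedge^iU\otimes H^t(X,(j-i)L)\ \Longrightarrow\ H^{t-i}(Z,jL),\qquad0\le i\le N.
\]
Hence $\dim E_\infty^{-k,k}\le h^0(Z,jL)$. The differential $d_r$ leaving the position $(-k,k)$ has as target a subquotient of
\[
\textstyle\bigwedge^{k-r}U\otimes H^{k-r+1}(X,(j-k+r)L).
\]
By \eqref{eq:van} this is zero when $j-k+r\ge2$. The differential $d_r$ entering that position has as source a subquotient of
\[
\textstyle\bigwedge^{k+r}U\otimes H^{k+r-1}(X,(j-k-r)L).
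\]
This is zero when $j-k-r\le-1$, because either $k+r>N$ or $k+r-1<n$.

For $j=k$, only the outgoing $d_1$ can be nonzero. So $E_\infty^{-k,k}$ is the kernel of a map $\bigwedge^kU\otimes H^k(\O_X)\to\bigwedge^{k-1}U\otimes H^k(L)$, which gives \eqref{eq:k1}. For $j=k+1$, only the incoming $d_1$ can be nonzero. So $E_\infty^{-k,k}$ is the cokernel of a map $\bigwedge^{k+1}U\otimes H^k(\O_X)\to\bigwedge^kU\otimes H^k(L)$, which gives \eqref{eq:k2}.
\end{proof}

The negative terms can be eliminated because binomial coefficients are strictly log concave.

\begin{lem}\label{lem:each}
We have $h_1\le2\cdot3^dV/(N+1)$ and
\[
h_k+h_{n-k}\le2(N+2)\,t_kV\quad(1\le k\le N),\qquad\text{where } t_k=(k+1)^d\Big/\binom Nk.
\]
\end{lem}
\begin{proof}
Put $\alpha=\frac k{N-k+1}$ and $\beta=\frac{N-k}{k+1}$. The left sides of \eqref{eq:k1} and \eqref{eq:k2} are $\binom Nk(h_k-\alpha h_{n-k})$ and $\binom Nk(h_{n-k}-\beta h_k)$. By \eqref{eq:Z}, both right sides are at most $2(k+1)^dV$. Multiply \eqref{eq:k1} by $1+\beta$ and \eqref{eq:k2} by $1+\alpha$, and add. This gives
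\[
(1-\alpha\beta)\binom Nk(h_k+h_{n-k})\le2(2+\alpha+\beta)(k+1)^dV.
\]
Since $1-\alpha\beta=\frac{N+1}{(k+1)(N-k+1)}>0$ and $2+\alpha+\beta=(N+2)(1-\alpha\beta)$, the second assertion follows.

For the first, take $k=1$ and add $\frac1N$ times \eqref{eq:k2} to \eqref{eq:k1}. We get
\[
\tfrac{N+1}2h_1\le\Bigl(1+d+\tfrac{2^d+d}N\Bigr)V\le(d+2)V\le3^dV.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We sum the bounds of Lemma~\ref{lem:each} over $2\le k\le n/2$, in two ranges.

\textbf{Case 1.} $2\le k\le N/4$.

The function $x(1+1/x)^d$ is convex for $x>0$. Its values at $x=3$ and $x=N/4$ are at most $3^{d+1}$ and $\frac N4e^{1/20}$, so it is at most $3N/8$ on $[3,N/4]$. For $3\le k+1\le N/4$ we therefore have
\[
\frac{t_{k+1}}{t_k}=\frac{k+1}{N-k}\Bigl(1+\frac1{k+1}\Bigr)^d\le\frac{3N/8}{3N/4}=\frac12.
\]
So this range contributes at most
\[
4(N+2)t_2V=\frac{8(N+2)}{N(N-1)}3^dV\le8.5\cdot\frac{3^dV}n.
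\]

\textbf{Case 2.} $N/4<k\le n/2$.

Here $j=\min\{k,N-k\}$ lies in $[N/4,N/2]$, so $\binom Nk\ge(N/j)^j\ge3^{N/4}$. This range thus contributes at most $2n^{d+2}3^{-N/4}V$. Put $\ell=\log_3n$, so that $\ell\ge d+3\ge4$. Then $\ell^2\le20\cdot3^{\ell-4}\le N/4$, whence $n^{d+3}\le3^{\ell^2}\le3^{N/4}$. The contribution is therefore at most $2V/n\le3^dV/n$.

\smallskip
Adding $h_1\le2.1\cdot3^dV/n$, we obtain $\sum_{k=1}^{n-2}h_k\le12\cdot3^dV/n=36\cdot3^bV/n$.

Suppose that this bound is less than $1$. Then $h_1=\dots=h_{n-2}=0$, and \eqref{eq:k2} with $k=1$ gives $Nh_{n-1}\le(2^d+d)V\le3^dV<N$. Hence $h_{n-1}=0$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $b=b(X)$ and $\chi'=\chi(\omega_X)-(-1)^n$. Until the end of the proof we assume that \eqref{eq:main} fails. We shall show that $X$ is fibred by varieties of volume $1$, and then apply Theorem~\ref{thm:forms} a second time, to the fibres.

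Let $\sigma=\sum_{k=1}^{n-2}h_k$ and $\delta=V-(p-n+1)$. By \eqref{eq:chi} we have $\chi'\le p+\sigma$. Theorem~\ref{thm:forms} gives $\sigma\le\frac4{81}V$, and (A) gives $p\le V+n$. The failure of \eqref{eq:main} therefore implies
\[
\delta<\frac{p-n-1}n+\frac{n+1}n\sigma<\frac V{10}.
\]
Since $\delta$ is an integer and $V\ge6$, it follows that
\begin{equation}\label{eq:delta}
V>4\delta+5.
\end{equation}

Take a resolution $Y\to X$ on which the movable part $|M|$ of $|L|$ is base point free. We denote all pullbacks of $L$ by $L$. Let $\Sigma\subset\P^{p-1}$ be the canonical image, of dimension $e$ and degree $a$.

If $e=n$, then (B) gives $V\le2\delta+2$, contrary to \eqref{eq:delta}. So $e\le n-1$. On the other hand, $e+1$ general members of the ample system $|L|$ on $X$ meet only in its base locus. Hence $e\ge n-b-1\ge2$.

Let $c\ge1$ be the $L$-degree of a general fibre of $Y\to\Sigma$. Since $L$ and $M$ are nef and $L-M$ is effective, we have $V\ge L^{n-e}M^e=ac$. Moreover
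\begin{equation}\label{eq:a}
a\ge p-e\ge V-\delta>\tfrac34V.
\end{equation}
Thus $c=1$. In particular, the general fibre of $Y\to\Sigma$ is irreducible.

\begin{lem}\label{lem:scroll}
Exactly one linear space $\P^{e-1}\subset\Sigma$ passes through a general point of $\Sigma$.
\end{lem}
\begin{proof}
A general curve section of $\Sigma$ has degree $a$ and spans $\P^{p-e}$. Let $g$ be its geometric genus. Since $p-e>a/2$, its hyperplane class is nonspecial by Clifford's theorem. So $g\le a-(p-e)\le\delta$. By \eqref{eq:delta},
\[
a\ge V-\delta+g>3\delta+5+g\ge4g+5.
\]

Let $S$ be the minimal resolution of the normalization of a general surface section of $\Sigma$, with hyperplane class $H$. Then $K_S\cdot H=2g-2-a<0$, so $S$ is birationally ruled and $K_S^2\le9$. Hence
\[
(K_S+H)^2=K_S^2+4g-4-a<0,
\]
and $K_S+H$ is negative on some $K_S$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, because such a curve would have $H$-degree $0$, contradicting minimality. Nor is $S=\P^2$, because $a>4$. So $S$ is a $\P^1$-bundle whose fibres $l$ satisfy $H\cdot l=1$.

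Any other moving line $l'$ would satisfy $2\le(l+l')^2\le4/a$ by the Hodge index theorem, which is absurd. So exactly one line passes through a general point of the surface section.

Now let $x\in\Sigma$ be general, and let $C_x\subset\P(T_x\Sigma)=\P^{e-1}$ be the set of directions of lines on $\Sigma$ through $x$. Taking a general surface section through $x$, we see that $C_x$ meets a general line of $\P^{e-1}$ in exactly one point. So $C_x$ has exactly one component of codimension one, and it is a hyperplane.
\end{proof}

These linear spaces form a pencil on $\Sigma$, possibly irrational. After blowing up $Y$ further, we obtain a fibration $Y\to B$ onto a smooth curve, with irreducible general fibre $F$.

\begin{lem}\label{lem:one}
We have $L^{n-1}\cdot F=1$.
\end{lem}
\begin{proof}
Put $c_i=L^{n-1-i}M^iF$ for $0\le i\le e-1$. These are integers with $c_i\ge c_{e-1}=1$. The Khovanskii--Teissier inequalities give $c_{i-1}c_{i+1}\le c_i^2$. So it suffices to prove $c_{e-2}=1$.

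Let $W$ be the intersection of $e-2$ general members of $|M|$, and let $m=n-e+2$ be its dimension. After a birational modification, $W$ maps onto the ruled surface $S$ above, and $M|_W$ and $F|_W$ are numerically the pullbacks of $H$ and $l$.

Let $t\ge0$ be maximal such that $H-tl$ is nef. The nef cone of $S$ is spanned by $l$ and $H-tl$, and both have nonnegative intersection with $H-(a-t)l$. So the latter class is pseudo-effective. Computing on $W$, we find
\begin{align*}
V&\ge L^{m-1}M\ge(a-t)c_{e-2},\\
V&\ge L^{m-1}(M-tF)+tc_{e-2}\ge L^{m-2}M(M-tF)+tc_{e-2}=a-t+tc_{e-2}.
\end{align*}
If $c_{e-2}\ge2$, then $V\ge\max\{2(a-t),a+t\}\ge\frac43a$. This contradicts \eqref{eq:a}.
\end{proof}

Let $X'$ be the normalization of the graph of $X\dashrightarrow B$, with projection $f\colon X'\to B$. Since $X'\to X\times B$ is finite, $L$ is $f$-ample.

\begin{lem}\label{lem:small}
The morphism $X'\to X$ contracts no divisor.
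\end{lem}
\begin{proof}
The fibres of $X'\to X$ are finite over $B$. So a contracted divisor would map onto a subvariety of codimension $2$ contained in every member of the pencil.

Cut $X$ by $n-2$ general members of a very ample system $|uL|$, and put $w=u^{n-2}$. We obtain a surface with Du Val singularities, carrying a pencil with at least $w$ base points. On this surface $L^2=wV$, and a general member $\Gamma$ of the pencil has $L\cdot\Gamma=w$ by Lemma~\ref{lem:one}.

Write the pullback of $\Gamma$ to the minimal resolution as $\widetilde\Gamma+\sum_xD_x$, with $D_x$ exceptional over the singular point $x$. Then $\Gamma^2=\widetilde\Gamma^2-\sum_xD_x^2$. The number $\widetilde\Gamma^2$ is at least the number of smooth base points. At a singular base point, $D_x$ is a nonzero vector in the dual of a root lattice of type $A$, $D$ or $E$, so $-D_x^2\ge\frac12$. Thus $\Gamma^2\ge w/2$. The Hodge index theorem gives $wV\cdot w/2\le w^2$, contrary to $V\ge6$.
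\end{proof}

It follows that $X'$ has Gorenstein canonical singularities and $K_{X'}=L$. From now on $F$ denotes a general fibre of $f$. It has Gorenstein canonical singularities, and $K_F=L|_F$ is ample with $K_F^{n-1}=1$. Put $\E=f_*\omega_{X'}$. This is a vector bundle of rank $r=p_g(F)\ge1$.

\begin{prop}\label{prop:height}
We have $r\le n-1$ and $nV\ge(n+1)\deg\E-2$.
\end{prop}
\begin{proof}
\textbf{Step 1.} \emph{Cutting the fibre.}

Let $s_1,\dots,s_r$ be any basis of $H^0(F,L)$. Put $F_0=F$, and let $F_i$ be the zero scheme of $s_1,\dots,s_i$. We claim that, for $i\le\min\{r,n-1\}$, the scheme $F_i$ is integral and Cohen--Macaulay, of codimension $i$ and $L$-degree $1$.

Suppose that this holds up to $i$. Since $H^0(\O_{F_j})=\mathbb C$ for $j<i$, the kernel of $H^0(F,L)\to H^0(F_i,L)$ is spanned by $s_1,\dots,s_i$. So if $i<r$, then $s_{i+1}|_{F_i}\ne0$. If also $i<n-1$, then $F_{i+1}$ is a Cartier divisor of degree $1$ on $F_i$. It is Cohen--Macaulay, and it is irreducible and generically reduced because $L$ is ample. This proves the claim.

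If $r\ge n$, then $s_n$ does not vanish at the point $F_{n-1}$. So $s_1,\dots,s_n$ define a birational morphism $F\to\P^{n-1}$, which is impossible. Hence $r\le n-1$.

\textbf{Step 2.} \emph{Cutting the total space.}

Choose a filtration $0=\E_0\subset\dots\subset\E_r=\E$ by subbundles with invertible quotients $\lambda_i=\E_i/\E_{i-1}$. By Step 1, the zero scheme of $f^*\E_i\to\O_{X'}(L)$ has a unique component $Z_i$ dominating $B$. It has dimension $n-i$, and its general fibre has $L$-degree $1$.

On the variety $Z_i$ we get a nonzero section of $L-f^*\lambda_{i+1}$ which vanishes along $Z_{i+1}$. As $L$ is nef,
\[
L^{n-i}\cdot Z_i\ge\deg\lambda_{i+1}+L^{n-i-1}\cdot Z_{i+1}.
\]
Put $Z=Z_r$, $k=n-r-1$ and $h=L^{k+1}\cdot Z$. Summing over $i$ gives
\begin{equation}\label{eq:Vh}
V\ge\deg\E+h.
\end{equation}

\textbf{Step 3.} \emph{Adjunction on $Z$.}

The Koszul complex of $f^*\E(-L)\to\O_{X'}$ maps to $\O_Z$. Apply $R\mathcal Hom(-,\omega_{X'})$, take the $r$-th cohomology sheaf, and restrict to $Z$. This gives a homomorphism
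\[
\omega_Z=\mathcal Ext^r(\O_Z,\omega_{X'})\longrightarrow\O_Z\bigl((r+1)L-f^*\det\E\bigr).
\]
By Step 1 the Koszul complex resolves $\O_Z$ at the generic point of $Z$, so the homomorphism is an isomorphism there. Composing with the trace map of the normalization $Z^\nu\to Z$, we see that $(r+1)L-f^*\det\E-K_{Z^\nu}$ is linearly equivalent to an effective Weil divisor. Hence
\begin{equation}\label{eq:adj}
K_{Z^\nu}\cdot L^k\le(r+1)h-\deg\E.
\end{equation}

We also have
\begin{equation}\label{eq:genus}
K_{Z^\nu}\cdot L^k+kh\ge-2.
\end{equation}
For $h>0$ this is (C). If $h=0$, then the image $T$ of $Z$ in $X$ has dimension $k$. The finite morphism $Z\to T\times B$ is birational, because $L^k\cdot F_r=1$. So $Z^\nu=T^\nu\times B$ and $K_{Z^\nu}\cdot L^k=2g(B)-2$, and \eqref{eq:genus} holds again.

Since $r+1+k=n$, \eqref{eq:adj} and \eqref{eq:genus} give $nh\ge\deg\E-2$. The proposition now follows from \eqref{eq:Vh}.
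\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The morphism $F\to X$ is finite, so $b(F)\le b$. Since $K_F^{n-1}=1$ and $n-1\ge3^{b+4}>36\cdot3^b$, Theorem~\ref{thm:forms} gives $h^{i,0}(F)=0$ for $0<i<n-1$. By (D), $R^if_*\omega_{X'}=0$ in the same range. Writing $g=g(B)$, we obtain
\[
\chi(\omega_X)=\chi(\E)+(-1)^{n-1}(g-1).
\]
By Riemann--Roch and $1\le r\le n-1$,
\[
\deg\E=\chi'+(-1)^ng+r(g-1)\ge\chi'-r\ge\chi'-(n-1).
\]
Proposition~\ref{prop:height} now yields $nV\ge(n+1)\chi'-(n^2+1)$. This is \eqref{eq:main}, contrary to our assumption.
\end{proof}

\begin{ex}\label{ex:main}
The following varieties have the same invariants as the examples of Kobayashi and of Chen and Lai. Let $n\ge3$ be odd and let $u\ge2$. Let $W\to\P^1$ be the toric $\P(1^{n-1},2,n+2)$-bundle with Cox coordinates
\[
t_0,t_1\ \text{of class } F,\quad x_1,\dots,x_{n-1}\ \text{of class } H-uF,\quad y\ \text{of class } 2H,\quad z\ \text{of class } (n+2)H.
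\]
Let $X$ be a general member of the base point free system $|(2n+4)H|$. Its equation contains $z^2$ and $y^{n+2}$, so $X$ misses the two singular curves of $W$ and is smooth. By adjunction $K_X=H+((n-1)u-2)F$, which is ample.

The canonical sections are spanned by the products of the $x_i$ with forms of degree $nu-2$ in $t_0,t_1$. So $\mathrm{Bs}|K_X|$ is the curve $X\cap\{x_1=\dots=x_{n-1}=0\}$, and $b(X)=1$. The fibres are weighted hypersurfaces, whose structure sheaves have no intermediate cohomology. The direct image of $\omega_X$ on $\P^1$ is $\O(nu-2)^{\oplus(n-1)}$. On $X$ we have $H^{n-1}F=1$ and $H^n=(n-1)u$. Therefore
\[
\chi(\omega_X)=(n-1)(nu-1)-1,\qquad K_X^n=(n^2-1)u-2n=\tfrac{n+1}n\chi(\omega_X)-(n-1).
\]
\end{ex}

\section{Proof of Theorem \ref{thm:free}}

Assume that $|L|$ is base point free. We prove a more general statement.

\begin{prop}\label{prop:free}
For $0<k<n$, let $\alpha_k,\beta_k\le1$ be real numbers with $(k+1)\alpha_k+(n-k+1)\beta_k\le1$. Then
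\[
V\ge2(p-n)+\sum_{k=1}^{n-1}\binom nk(\alpha_kh_k+\beta_kh_{n-k}).
\]
\end{prop}
\begin{proof}
A choice of $n+1$ general sections of $L$ defines a finite morphism $\pi\colon X\to\P^n$. Since $X$ is Cohen--Macaulay, $\G=\pi_*\O_X$ is a vector bundle of rank $V$, and $h^k(\G(j))=h^k(X,jL)$. For a table $\gamma$, put
\[
\Phi(\gamma)=\bigl(\gamma^0(1)-n\gamma^0(0)\bigr)+\bigl(\gamma^n(0)-n\gamma^n(1)\bigr)+\sum_{k=1}^{n-1}\binom nk\bigl(\alpha_k\gamma^k(0)+\beta_k\gamma^k(1)\bigr).
\]
The value of $\Phi$ on the table of $\G$ is the right hand side of the desired inequality. By (E), it suffices to show $\Phi(\gamma_z)\le1$ for every $\gamma_z$ in the decomposition of that table.

Such a $\gamma_z$ inherits the vanishing \eqref{eq:van}. So $z_1\ge-1$ and $z_n\le2$, and the set $I$ of integers in $[z_n,z_1]$ which are not among the $z_i$ is contained in $\{0,1\}$.

\textbf{Case 1.} $I=\emptyset$.

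Then $\gamma_z$ is the table of $\O(-i)$ for some $0\le i\le n+2$. We find $\Phi(\gamma_z)=1$ for $i=0,1,n+1,n+2$, and $\Phi(\gamma_z)=0$ otherwise.

\textbf{Case 2.} $I\ne\emptyset$.

Then $I$ is the set of integers strictly between $z_{k+1}$ and $z_k$ for a single $k$ with $0<k<n$. Since $z_1\ge1$ and $z_n\le0$, the first two brackets in $\Phi$ vanish. The formula in (E) gives
\[
\binom nk\bigl(\gamma_z^k(0),\gamma_z^k(1)\bigr)=
\begin{cases}
(1,0)&\text{if } I=\{0\},\\
(0,1)&\text{if } I=\{1\},\\
(k+1,\,n-k+1)&\text{if } I=\{0,1\}.
\end{cases}
\]
So $\Phi(\gamma_z)$ equals $\alpha_k$, $\beta_k$ or $(k+1)\alpha_k+(n-k+1)\beta_k$, and each of these is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Taking $\alpha_k=\frac1{k+1}$ and $\beta_k=0$ gives \eqref{eq:free1}. For $1\le k\le n-2$ we have
\[
\frac1{k+1}\binom nk=\frac1{n+1}\binom{n+1}{k+1}\ge\frac n2.
\]
So for $n\ne3$, \eqref{eq:free2} follows from \eqref{eq:free1} and \eqref{eq:chi}. For $n=3$, take $(\alpha_1,\beta_1)=(1,-\frac13)$ and $\alpha_2=\beta_2=0$. Then
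\[
V\ge2(p-3)+3h_1-h_2\ge2(p-h_2+h_1-3),
\]
which is \eqref{eq:free2}.
\end{proof}

\begin{ex}\label{ex:free}
Let $X$ be the double cover of $\P^1\times\P^{n-1}$ branched along a smooth divisor of bidegree $(2u+4,2n+2)$, where $u\ge1$. Then $K_X$ is the pullback of $\O(u,1)$. So $K_X^n=2nu$ and $\chi(\omega_X)=n(u+1)+(-1)^n$, and \eqref{eq:free2} is an equality.
\end{ex}

\end{document}
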